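\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Two spectra and orthogonal projections]%
{A short solution of the two-spectra problem for Sturm--Liouville
operators with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hryniv and Mykytyuk that describes
the pairs of spectra of Sturm--Liouville operators with real potentials in
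$W_2^{-1}(0,1)$ and recovers the operators from them. All boundary
conditions are treated at once. The potential is obtained by linear
interpolation followed by orthogonal projection, and a single inequality
yields both existence and uniqueness.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cH$ be the space of real-valued functions in $L_2(0,1)$, and let
$q=\si'$ with $\si\in\cH$. Following \textsc{Savchuk and
Shkalikov}~\cite{SS1}, one gives a meaning to $-u''+qu$ by writing it as
\[
   l_\si(u):=-(u^{[1]})'-\si u',\qquad u^{[1]}:=u'-\si u .
\]
The operator $T(\si,H,h)$ acts in $L_2(0,1)$ by this formula. Its domain
consists of those $u$ for which $u$ and $u^{[1]}$ are absolutely continuous,
$l_\si(u)\in L_2(0,1)$, and
\[
   u^{[1]}(0)=Hu(0),\qquad u^{[1]}(1)=-hu(1).
\]
Here $H,h\in\bR\cup\{\infty\}$, and the value $\infty$ stands for the
Dirichlet condition.

The two-spectra problem asks which pairs of sequences are the spectra of
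$T(\si,H,h_1)$ and $T(\si,H,h_2)$ with $h_1\ne h_2$, and how the operators
can be found from them. For regular potentials, uniqueness goes back to
\textsc{Borg}~\cite{Bo} and the description of the spectra to
\textsc{Levitan and Gasymov}~\cite{LG} and \textsc{Marchenko}~\cite{Ma}.
For $\si\in\cH$ the problem was solved by \textsc{Hryniv and
Mykytyuk}~\cite{HM2}: the only restrictions are interlacing and certain
asymptotics. Our aim is a simpler proof of their result, which is
Theorem~\ref{thm:main} below.

The proof in~\cite{HM2} computes the norming constants and then appeals
to~\cite{HM1}. There the Gelfand--Levitan--Marchenko equation is
approximated by equations with smooth kernels, the classical inverse theory
is applied to these, and the limit is identified by means of the
transformation operators of~\cite{HM3}. Another treatment of two spectra was
given by \textsc{Savchuk and Shkalikov}~\cite{SS3}, and
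\textsc{Bondarenko}~\cite{Bon} solved the problem with norming constants by
the method of spectral mappings. Closest to our approach are the works of
\textsc{Albeverio, Hryniv, and Mykytyuk}~\cite{AHM1,AHM2} and of
\textsc{Mykytyuk and Trush}~\cite{MT} on impedance, Dirac, and factorized
Sturm--Liouville operators. They use the method of
\textsc{Krein}~\cite{Kr}. In~\cite{AHM2,MT} the kernel of the Krein equation
is a series built from eigenvalues and norming constants, and the proofs
rely on transformation operators and on factorization in operator algebras.

We also factorize the operator (cf.~\cite{KPST,MT}) and pass to a Krein
system. The two spectra then determine the value $P$ of its solution at
$x=1$ by linear interpolation, a device found in~\cite{RS}
and~\cite[Lemma~3.2]{HM2}. In place of the spectral measure we use the
weight $|P|^{-2}$. This is the continuous form of the Bernstein--Szeg\H{o}
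weight, familiar from the theory of Krein systems~\cite{De,KL,Kr}. The
description of all possible $P$ in Theorem~\ref{thm:krein} is known as well;
\textsc{Korotyaev and Mokeev}~\cite{KM} derive a version for complex
potentials from inverse scattering theory.

What we believe to be new is the proof of Theorem~\ref{thm:krein}. The
coefficient of the system is defined by one linear Volterra equation, and
one inequality shows both that it works and that no other coefficient does.
As a result we need no norming constants, canonical products, eigenfunction
expansions, factorization theory, or smooth approximation, and no earlier
inverse theorem. Apart from textbook analysis, we take for granted only the
basic properties of $T(\si,H,h)$ stated at the start of
Section~\ref{sec:asymp}.

Section~\ref{sec:asymp} derives the necessary conditions on the spectra.
Section~\ref{sec:krein} solves the inverse problem for the Krein system, and
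Section~\ref{sec:two} contains the main theorem and the reconstruction
algorithm. The one fact on Riesz bases that we use is proved in
Appendix~\ref{sec:RB}.

\section{Spectral asymptotics}\label{sec:asymp}

By~\cite{SS1,SS2}, the operator $T(\si,H,h)$ is selfadjoint and bounded
below, its spectrum is discrete and simple, and its closed quadratic form is
\begin{equation}\label{eq:form}
   \int_0^1\bigl(|u'|^2-2\si\operatorname{Re}(u'\ov u)\bigr)\,dx
        +H|u(0)|^2+h|u(1)|^2,\qquad u\in W_2^1(0,1).
\end{equation}
At a Dirichlet endpoint the boundary term is dropped and $u$ is required to
vanish. The equation $l_\si(u)=zu$ is a linear system for $(u,u^{[1]})$ with
integrable coefficients, so its Cauchy problems are uniquely solvable.
Direct substitution gives, for $c\in\bR$,
\begin{align}
   T(\si+c,H-c,h+c)&=T(\si,H,h),\label{eq:gauge}\\
   T(\si+cx,H,h+c)&=T(\si,H,h)+c.\label{eq:shift}
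\end{align}

We number the boundary conditions so that $h_1<h_2\le\infty$ and put
\[
   T_j:=T(\si,H,h_j),\qquad \eta:=h_2-h_1\in(0,\infty],\qquad
   a:=\begin{cases}0,&H=\infty,\\ \pi/2,&H\in\bR,\end{cases}
\]
with the convention $1/\infty=0$. Let $\la_1^2<\la_2^2<\cdots$ and
$\mu_1^2<\mu_2^2<\cdots$ be the eigenvalues of $T_1$ and $T_2$; square roots
of nonnegative numbers are taken nonnegative. We shall compare $\la_n$ and
$\mu_n$ with
\[
   \la_n^0:=\pi(n-\tfrac12)-a,\qquad
   \mu_n^0:=\begin{cases}\la_n^0+\pi/2,&\eta=\infty,\\
                          \la_n^0,&\eta<\infty.\end{cases}
\]
The goal of this section is to establish the following conditions:
\begin{itemize}
\item[(A1)] $\la_1^2<\mu_1^2<\la_2^2<\mu_2^2<\cdots$;
\item[(A2)] $(\la_n-\la_n^0)\in\ell_2$;
\item[(A3)] if $\eta=\infty$, then $(\mu_n-\mu_n^0)\in\ell_2$; if
   $\eta<\infty$, then $\mu_n-\la_n=\frac{\eta}{\pi n}+\frac{\nu_n}{n}$
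   with $(\nu_n)\in\ell_2$.
\end{itemize}
These conditions persist when one constant is added to all $\la_n^2$ and
$\mu_n^2$. Indeed, $\la_n$ and $\mu_n$ change by $O(1/n)$, and under (A2)
the second case of (A3) means that $(\mu_n^2-\la_n^2-2\eta)\in\ell_2$.
By~\eqref{eq:shift} we may therefore normalize the spectra so that
\begin{equation}\label{eq:norm}
   \la_1^2>0\quad\text{if }H=\infty,\qquad\quad
   \la_1^2=0\quad\text{if }H\in\bR .
\end{equation}

\begin{lemma}\label{lem:miura}
Under~\eqref{eq:norm} there is $\tau\in\cH$ such that
\begin{equation}\label{eq:miura}
   \si(x)=\tau(x)+h_1-\int_x^1\tau^2\,dt,\qquad\text{and}\qquad
   H+h_1=\int_0^1\tau^2\,dt\quad\text{if }H\in\bR .
\end{equation}
\end{lemma}

\begin{proof}
Let $l_\si(y)=0$, $y(1)=1$, $y^{[1]}(1)=-h_1$. Suppose that $y(x_0)=0$ for
some $x_0\in[0,1)$, and let $\wt y$ equal $y$ on $[x_0,1]$ and zero
elsewhere. Since $(y^{[1]}y)'=(y')^2-2\si yy'$, the form~\eqref{eq:form} of
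the operator $T_1\ge0$ vanishes at $\wt y$. Hence $0\ne\wt y\in\ker T_1$.
For $H=\infty$ this contradicts~\eqref{eq:norm}. For $H\in\bR$ it gives
$\wt y^{[1]}(0)=H\wt y(0)=0$, which contradicts uniqueness for the Cauchy
problem. Thus $y>0$ on $[0,1]$.

Put $\tau:=y'/y\in\cH$. The function $\rho:=\tau-\si=y^{[1]}/y$ is
absolutely continuous, $\rho'=-\si\tau-\rho\tau=-\tau^2$, and
$\rho(1)=-h_1$. If $H\in\bR$, then $y$ spans $\ker T_1$, so that
$\rho(0)=H$. These relations give~\eqref{eq:miura}.
\end{proof}

Now let $\tau\in\cH$ be arbitrary, and let $\si,H,h_1$
satisfy~\eqref{eq:miura}. Substituting $u^{[1]}=u'-\tau u+\rho u$, where
$\rho:=\tau-\si$ and $\rho'=-\tau^2$, we find that
\[
   l_\si(u)=-\Bigl(\frac{d}{dx}+\tau\Bigr)(u'-\tau u).
\]
The condition at $x=0$ becomes $u=0$ if $H=\infty$ and $u'-\tau u=0$ if
$H\in\bR$. The condition at $x=1$ becomes $u'-\tau u=0$ for $T_1$ and
$u+(u'-\tau u)/\eta=0$ for $T_2$. Accordingly, we solve the problem
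\begin{equation}\label{eq:dirac}
   u'=\tau u+\la v,\quad v'=-\tau v-\la u,\qquad
   u(0)=\sin a,\quad v(0)=\cos a,
\end{equation}
and introduce the entire functions, real on $\bR$,
\[
   F(\la):=v(1,\la),\qquad G(\la):=u(1,\la),\qquad
   N(\la):=G(\la)+\la F(\la)/\eta .
\]

\begin{lemma}\label{lem:zeros}
For every $\tau\in\cH$, the function $F-iG$ has no zeros with $\Im\la\ge0$.
The spectra of $T_1$ and $T_2$ satisfy~\eqref{eq:norm} and {\rm(A1)}. The
zeros of $F$ and $N$ are simple and form the sets
\begin{equation}\label{eq:sets}
   \Lambda:=\{\pm\la_n\}_{n\in\bN},\qquad
   M:=\begin{cases}\{\pm\mu_n\}_{n\in\bN}\cup\{0\},&H=\infty,\\
                   \{\pm\mu_n\}_{n\in\bN},&H\in\bR,\end{cases}
\end{equation}
respectively.
\end{lemma}

\begin{proof}
The vector $(u,v)$ never vanishes, so $F$ has no common zeros with $G$
or~$N$. From $(u\ov v)'=\la|v|^2-\ov\la|u|^2$ we get
\[
   \Im\bigl(G\ov F\,\bigr)=\Im\la\int_0^1(|u|^2+|v|^2)\,dx .
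\]
Hence $G/F$ and $N/F=G/F+\la/\eta$ map the upper and the lower half-plane
into themselves. In particular, $F-iG\ne0$ for $\Im\la\ge0$. A meromorphic
function with this mapping property has only real simple zeros and poles and
increases between its poles, as its local expansions at real points show.
Thus the zeros of $F$ and $N$ are real and simple and interlace.

For $\la\ne0$ the function $u$ is a nontrivial solution of
$l_\si(u)=\la^2u$ that meets the condition at $x=0$. Therefore $\la^2$ is an
eigenvalue of $T_1$ exactly when $F(\la)=0$, and of $T_2$ exactly when
$N(\la)=0$.

It remains to examine the origin. Put $y(x):=\exp\int_0^x\tau$. If
$H\in\bR$, the solutions of $l_\si(u)=0$ that meet the condition at $x=0$
are the multiples of $y$; they lie in $\ker T_1$, while $\ker T_2=\{0\}$. If
$H=\infty$, they are the multiples of $u=y\int_0^xy^{-2}$. Both $u$ and
$u'-\tau u=1/y$ are positive at $x=1$, so both kernels are trivial. Finally,
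$F(0)=\cos a/y(1)$ and $N(0)=y(1)\sin a$. This proves \eqref{eq:norm}
and~\eqref{eq:sets}, and the interlacing of $\Lambda$ and $M$ is (A1).
\end{proof}

To describe $F$ and $G$ we need some notation. Put
$e_t(\la):=e^{2i\la t}$. Let $\cP$ be the real Hilbert space of Fourier
transforms $\psi=\int k(s)e_s\,ds$ of real functions $k\in L_2(\bR)$, with
the norm of $L_2(\bR)$. Let $\cP_x$ be the subspace where $k$ vanishes
outside $(0,x)$. The orthogonal projector $\Pi_x$ onto $\cP_x$ cuts $k$ off
to $(0,x)$. Elements of $\cP_1$ are entire functions, and convergence in
$\cP_1$ implies pointwise convergence. The map $\psi\mapsto e_t\ov\psi$
replaces $k(s)$ by $k(t-s)$; hence
\begin{equation}\label{eq:reflect}
   \psi\mapsto e_t\ov\psi\quad
   \text{is an isometry of $\cP$ that commutes with $\Pi_t$.}
\end{equation}
In terms of
\[
   p_x(\la):=e^{i(\la x+a)}\bigl(v(x,\la)-iu(x,\la)\bigr),\qquad
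   \ka:=e^{2ia}\tau=\pm\tau,
\]
problem~\eqref{eq:dirac} for real $\la$ is equivalent to the
\emph{Krein system}
\begin{equation}\label{eq:krein}
   p_x=1-\int_0^x\ka(t)\,e_t\,\ov{p_t}\,dt,\qquad 0\le x\le1 .
\end{equation}

\begin{lemma}\label{lem:repr}
{\rm(i)} For every $\ka\in\cH$, the function $p_x-1$ belongs to $\cP_x$ and
is norm continuous in $x$.

{\rm(ii)} The formula $P=e^{i(\la+a)}(F-iG)$ is a one-to-one correspondence
between functions $P\in1+\cP_1$ and pairs
\begin{equation}\label{eq:FG}
\begin{aligned}
   F(\la)&=\cos(\la+a)+\int_0^1f(t)\cos(\la t+a)\,dt,\\
   G(\la)&=\sin(\la+a)+\int_0^1g(t)\sin(\la t+a)\,dt
\end{aligned}
\end{equation}
with $f,g\in\cH$. In particular, the functions $F,G$ generated by any
$\tau\in\cH$ have this form.
\end{lemma}

\begin{proof}
(i) Successive approximations give $p_x-1=\sum_{j\ge0}\psi_{j,x}$, where
\[
   \psi_{0,x}:=-\int_0^x\ka(t)e_t\,dt,\qquad
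   \psi_{j+1,x}:=-\int_0^x\ka(t)e_t\ov{\psi_{j,t}}\,dt .
\]
By~\eqref{eq:reflect} and induction, $\psi_{j,x}$ lies in $\cP_x$, is
continuous in $x$, and has norm at most
$\sqrt\pi\,\|\ka\|\bigl(\int_0^x|\ka|\bigr)^j/j!$. So the series converges
in $\cP_1$ uniformly in $x$.

(ii) The substitution $t=1-2s$ shows that $P\in1+\cP_1$ if and only if
\[
   e^{-i(\la+a)}P(\la)=e^{-i(\la+a)}+\int_{-1}^1k(t)e^{-i(\la t+a)}\,dt
\]
with a real $k\in L_2(-1,1)$. Taking real and imaginary parts for
$\la\in\bR$, we obtain~\eqref{eq:FG} with $f(t)=k(t)+e^{2ia}k(-t)$ and
$g(t)=k(t)-e^{2ia}k(-t)$. The map $k\mapsto(f,g)$ is bijective.
\end{proof}

Consider now any pair of the form~\eqref{eq:FG}, and put
$N:=G+\la F/\eta$ as before. Set
\[
   F_0(\la):=\cos(\la+a),\qquad
   N_0(\la):=\begin{cases}\sin(\la+a),&\eta=\infty,\\
                          \la\cos(\la+a)/\eta,&\eta<\infty.\end{cases}
\]
The zeros of $F_0$ and $N_0$ are given by~\eqref{eq:sets} with
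$\la_n^0,\mu_n^0$ in place of $\la_n,\mu_n$. They are simple, except that
$\pm\mu_1^0$ merge into a double zero when $\mu_1^0=0$. By the
Riemann--Lebesgue lemma, the integrals in~\eqref{eq:FG} are
$o(e^{|\Im\la|})$ as $|\la|\to\infty$. Fix $\de\in(0,\pi/4)$. At distance at
least $\de$ from $\frac\pi2\bZ$, both $|\sin\la|$ and $|\cos\la|$ exceed a
positive multiple of $e^{|\Im\la|}$. In that region, therefore,
\begin{equation}\label{eq:compare}
   F/F_0\to1,\qquad N/N_0\to1,\qquad G/F=O(1)\qquad(|\la|\to\infty).
\end{equation}
Rouch\'e's theorem now gives the following count.
\begin{itemize}
\item[(R)] For all large $n$, in each of the discs $|\la|<\pi(n+\frac14)$
   and $|\la-\frac{\pi n}2|<\de$, the function $F$ has as many zeros as
   $F_0$, and $N$ has as many as $N_0$.
\end{itemize}

The next lemma says that (A2) and (A3) are exactly the solvability
conditions of a linear problem. It will serve for necessity, sufficiency,
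and uniqueness alike.

\begin{lemma}\label{lem:interp}
Let two sequences satisfy \eqref{eq:norm} and {\rm(A1)}, and let
$\la_n-\la_n^0\to0$ and $\mu_n-\mu_n^0\to0$. A pair of the
form~\eqref{eq:FG} such that
\begin{equation}\label{eq:interp}
   F(\la_n)=0,\qquad G(\mu_n)+\mu_nF(\mu_n)/\eta=0,\qquad n\in\bN,
\end{equation}
exists if and only if {\rm(A2)} and {\rm(A3)} hold. It is then unique.
\end{lemma}

\begin{proof}
If $a=\pi/2$, then $F$ is odd, and we discard the trivial equation
$F(\la_1)=0$. By Lemma~\ref{lem:RB}, the equations for $f$ have at most one
solution, and they have one if and only if $(\cos(\la_n+a))\in\ell_2$. This
is (A2). Once $f$ is found, the same lemma shows that the equations for $g$
have at most one solution, and have one if and only if the numbers
\[
   b_n:=\sin(\mu_n+a)+\mu_nF(\mu_n)/\eta
\]
form an $\ell_2$-sequence. For $\eta=\infty$ this is (A3).

Let $\eta<\infty$ and put $\theta_n:=\mu_n(\mu_n-\la_n)/\eta$. Since
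$\mu_n=\pi n+O(1)$, condition (A3) means that $(1-\theta_n)\in\ell_2$. We
have $F(\mu_n)=(\mu_n-\la_n)F'(\xi_n)$ for some $\xi_n\in(\la_n,\mu_n)$, and
so
\[
   (-1)^{n-1}b_n=\cos(\mu_n-\la_n^0)
        -\theta_n\bigl[\cos(\xi_n-\la_n^0)+c_n\bigr],
\]
where $c_n:=(-1)^{n-1}\int_0^1tf(t)\sin(\xi_nt+a)\,dt$. By
Lemma~\ref{lem:RB}, $(c_n)\in\ell_2$. The bracket tends to $1$, so either of
the inclusions $(b_n)\in\ell_2$ and $(1-\theta_n)\in\ell_2$ makes
$(\theta_n)$ bounded. In that case $\mu_n-\la_n=O(1/n)$, and by (A2) both
cosines differ from $1$ by $\ell_2$-sequences. Hence $(-1)^{n-1}b_n$ differs
from $1-\theta_n$ by an $\ell_2$-sequence, and the two inclusions are
equivalent.
\end{proof}

\begin{theorem}\label{thm:nec}
For all $\si\in\cH$, $H\in\bR\cup\{\infty\}$, and $h_1<h_2\le\infty$, the
spectra of $T_1$ and $T_2$ satisfy {\rm(A1)--(A3)}.
\end{theorem}

\begin{proof}
Assume~\eqref{eq:norm} and take $\tau$ from Lemma~\ref{lem:miura}.
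Lemma~\ref{lem:zeros} gives (A1) and~\eqref{eq:interp}, and
Lemma~\ref{lem:repr} gives~\eqref{eq:FG}. The zeros of $F$ and $N$ are
simple and are listed in~\eqref{eq:sets}, so (R) with arbitrarily small
$\de$ yields $\la_n-\la_n^0\to0$ and $\mu_n-\mu_n^0\to0$. Now
Lemma~\ref{lem:interp} applies.
\end{proof}

\section{The inverse problem for the Krein system}\label{sec:krein}

By Lemmata~\ref{lem:repr} and~\ref{lem:interp}, the two spectra determine
the function $p_1$. We now recover $\ka$ from it.

Let $P\in1+\cP_1$ have no zeros with $\Im\la\ge0$. In this half-plane
$P\to1$ at infinity, so $P$ and $1/P$ are bounded there. The even weight
\[
   w(\la):=|P(\la)|^{-2},\qquad\la\in\bR,
\]
thus defines an equivalent scalar product $\int\psi_1\ov{\psi_2}\,w\,d\la$
on $\cP$. For $0\le x\le1$, define $P_x$ by letting $P_x-1$ be the
\emph{orthogonal projection of $P-1$ onto $\cP_x$ in this scalar product}.
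Clearly, $P_1=P$. The family of subspaces $\cP_x$ has no jumps: each is the
closed span of the smaller ones and the intersection of the larger ones.
Hence $P_x-1$ is norm continuous in $x$.

The function $(1-P)/P$ belongs to the Hardy space $H^2$ of the upper
half-plane. By the Paley--Wiener theorem, its conjugate $wP-1$ is the
transform of a function supported in $(-\infty,0]$. Therefore
\begin{equation}\label{eq:hardy}
   \Pi_x(wP-1)=0 .
\end{equation}
By definition, $P_x$ is the only $r\in1+\cP_x$ with
$\Pi_x\bigl(w(r-P)\bigr)=0$. In view of~\eqref{eq:hardy},
\begin{equation}\label{eq:char}
   P_x\ \text{ is the only }\ r\in1+\cP_x\ \text{ such that }\
   \Pi_x(wr-1)=0 .
\end{equation}
This is the Krein equation after the Fourier transform.

\begin{lemma}\label{lem:key}
Let $\ka\in\cH$, let $t\mapsto y_t-1$ be a continuous map of $[0,1]$ into
$\cP_1$, and put
\[
   r_x:=P+\int_x^1\ka(t)\,e_t\,\ov{y_t}\,dt .
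\]
Then
\begin{equation}\label{eq:key}
   \|\Pi_x(wr_x-1)\|\le\int_x^1|\ka(t)|\,\|\Pi_t(wy_t-1)\|\,dt,
   \qquad 0\le x\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $w$ is real,
\[
   wr_x-1=(wP-1)+\int_x^1\ka(t)e_t\,dt
          +\int_x^1\ka(t)\,e_t\,\ov{(wy_t-1)}\,dt .
\]
The function $wy_t-1=w(y_t-P)+(wP-1)$ is continuous in $t$ with values in
$\cP$, so the last integral converges in $\cP$. The projector $\Pi_x$
annihilates the first term by~\eqref{eq:hardy} and the second by its
definition. For the third, if $t\ge x$ and $\psi\in\cP$,
then~\eqref{eq:reflect} gives
$\|\Pi_x(e_t\ov\psi)\|\le\|\Pi_t(e_t\ov\psi)\|=\|\Pi_t\psi\|$.
\end{proof}

\begin{theorem}\label{thm:krein}
Let $P\in1+\cP_1$ have no zeros with $\Im\la\ge0$. Then there is exactly one
$\ka\in\cH$ for which the solution of~\eqref{eq:krein} satisfies $p_1=P$.
It is given by
\begin{equation}\label{eq:kappa}
   \ka(x)=-\frac{d}{dx}\log P_x(0).
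\end{equation}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Suppose that $p_x$ solves~\eqref{eq:krein} and $p_1=P$.
By Lemma~\ref{lem:repr}(i) we may take $y_t=p_t$ in Lemma~\ref{lem:key}, and
then $r_x=p_x$. Gronwall's lemma applied to~\eqref{eq:key} gives
$\Pi_x(wp_x-1)=0$. Hence $p_x=P_x$ by~\eqref{eq:char}. At $\la=0$,
equation~\eqref{eq:krein} has the solution
$p_x(0)=\exp\bigl(-\int_0^x\ka\bigr)$, and \eqref{eq:kappa} follows.

\emph{Existence.} We first choose $\ka$ so that the functions $P_t$
satisfy~\eqref{eq:krein} at the single point $x=1$:
\begin{equation}\label{eq:end}
   P=1-\int_0^1\ka(t)\,e_t\,\ov{P_t}\,dt .
\end{equation}
Write $P_t=1+\int_0^tk(t,s)e_s\,ds$, with $k(t,s)=0$ for $s>t$. The map
$t\mapsto k(t,\cdot)\in\cH$ is continuous, so $k$ can be taken jointly
measurable, and $\|k(t,\cdot)\|^2\le C$ for some $C$. Since
$e_t\ov{P_t}=e_t+\int_0^tk(t,t-s)e_s\,ds$, relation~\eqref{eq:end} is the
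Volterra equation
\[
   \ka+K\ka=-k(1,\cdot),\qquad (K\ka)(s):=\int_s^1k(t,t-s)\ka(t)\,dt .
\]
The Cauchy--Schwarz inequality gives $|(K^*g)(t)|^2\le C\int_0^t|g|^2$, and
iteration gives $\|K^j\|^2\le C^j/j!$. So the Neumann series converges to a
solution $\ka\in\cH$.

Now apply Lemma~\ref{lem:key} with this $\ka$ and $y_t=P_t$. By
\eqref{eq:end} and~\eqref{eq:reflect},
\[
   r_x=1-\int_0^x\ka(t)\,e_t\,\ov{P_t}\,dt\ \in\ 1+\cP_x .
\]
The right-hand side of~\eqref{eq:key} is zero by~\eqref{eq:char}. Hence
$\Pi_x(wr_x-1)=0$, and \eqref{eq:char} shows that $r_x=P_x$. Thus $P_x$
satisfies~\eqref{eq:krein} for every $x$, and $P_1=P$.
\end{proof}

\section{Reconstruction by two spectra}\label{sec:two}

We can now state the main result.

\begin{theorem}[Hryniv and Mykytyuk~\cite{HM2}]\label{thm:main}
Let $H\in\bR\cup\{\infty\}$ and $\eta\in(0,\infty]$. Two increasing real
sequences $(\la_n^2)$ and $(\mu_n^2)$ are the spectra of $T(\si,H,h_1)$ and
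$T(\si,H,h_1+\eta)$ for some $\si\in\cH$ and $h_1\in\bR$ if and only if they
satisfy {\rm(A1)--(A3)}.

The spectra determine both operators. If $H\in\bR$ is given, they determine
$\si$ and $h_1$. If $H=\infty$, then $h_1$ may be chosen freely, and the
spectra and $h_1$ determine $\si$.
\end{theorem}

Only one step is missing: the function $P$ obtained by interpolation must
meet the hypothesis of Theorem~\ref{thm:krein}. This follows from the
classical Hermite--Biehler argument (cf.~\cite[Ch.~VII]{Le}).

\begin{lemma}\label{lem:HB}
Let two sequences satisfy \eqref{eq:norm} and {\rm(A1)--(A3)}, and let $F,G$
be the pair given by Lemma~\ref{lem:interp}. Then the zero sets of $F$ and
$N$ are the sets $\Lambda$ and $M$ of~\eqref{eq:sets}, and $F-iG$ has no
zeros with $\Im\la\ge0$.
\end{lemma}

\begin{proof}
For $a=0$ the function $F$ is even and $G,N$ are odd; for $a=\pi/2$ the
parities are reversed. So by~\eqref{eq:interp}, $F$ vanishes on $\Lambda$
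and $N$ on $M$. The count (R) in the large discs shows that these zeros are
simple and that there are no others.

By (A1) the sets $\Lambda$ and $M$ interlace. As $z$ runs through $\Lambda$,
both $F'(z)$ and $G(z)=N(z)$ are therefore nonzero and alternate in sign. In
particular, $F-iG\ne0$ on $\bR$, and the residues $\beta(z):=G(z)/F'(z)$ of
$G/F$ all have the same sign. They are negative, because
$\beta(\la_n)\to-1$ by~\eqref{eq:FG}.

By~\eqref{eq:compare}, the odd function $G/F$ is uniformly bounded on the
circles $|\zeta|=R_n:=\pi(n+\frac14)$ with large $n$. Integrate it over
these circles against $(\zeta-\la)^{-1}=\zeta^{-1}+O(|\zeta|^{-2})$. The
term $\zeta^{-1}$ contributes nothing by oddness, so the integrals tend to
zero. The residue theorem gives
\[
   \frac{G(\la)}{F(\la)}=\lim_{n\to\infty}
        \sum_{z\in\Lambda,\ |z|<R_n}\frac{\beta(z)}{\la-z}.
\]
For $\Im\la>0$ every term has positive imaginary part. Hence $G/F\ne-i$
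there, that is, $F-iG\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:nec}. For the rest we may
assume~\eqref{eq:norm}.

\emph{Sufficiency.} Take $F,G$ from Lemma~\ref{lem:interp} and put
$P:=e^{i(\la+a)}(F-iG)$. By Lemmata~\ref{lem:repr}(ii) and~\ref{lem:HB},
Theorem~\ref{thm:krein} applies and gives $\ka\in\cH$ with $p_1=P$. Thus
problem~\eqref{eq:dirac} with $\tau:=e^{2ia}\ka$ generates the same pair
$F,G$. Define $h_1$ and $\si$ by~\eqref{eq:miura}, taking any $h_1$ if
$H=\infty$. By Lemma~\ref{lem:zeros}, the spectra of $T(\si,H,h_1)$ and
$T(\si,H,h_1+\eta)$ are read off from the zeros of $F$ and $N$
through~\eqref{eq:sets}. By Lemma~\ref{lem:HB}, they are the given
sequences.

\emph{Uniqueness.} The spectra determine $a$ and $\eta$ through (A2) and
(A3). For any pair of operators with these spectra, take $\tau$ from
Lemma~\ref{lem:miura}. Its functions $F,G$ satisfy \eqref{eq:FG}
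and~\eqref{eq:interp}, so they are determined by Lemma~\ref{lem:interp}. By
Lemma~\ref{lem:zeros} and Theorem~\ref{thm:krein}, so is $\tau$.
Then~\eqref{eq:miura} fixes $\si-h_1$ and, for finite $H$, also $H+h_1$.
By~\eqref{eq:gauge} these quantities fix both operators.
\end{proof}

The proof contains the reconstruction algorithm. After the
normalization~\eqref{eq:norm}, read off $a$ and $\eta$ from the asymptotics
and solve the linear equations~\eqref{eq:interp} for $f$ and $g$. Form $P$,
and project $P-1$ onto $\cP_x$ with the weight $|P|^{-2}$ to get $P_x$. Then
$\tau=-e^{2ia}\frac{d}{dx}\log P_x(0)$. Formula~\eqref{eq:miura} gives $\si$
and the boundary conditions, and \eqref{eq:shift} undoes the normalization.

Theorem~\ref{thm:main} contains the four inverse theorems of~\cite{HM2}
together with their converses. For $H=\infty$ these are Theorems~3.4
($\eta<\infty$) and~4.4 ($\eta=\infty$, $h_1=0$). For $H=0$ they are
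Theorems~5.1 ($\eta<\infty$) and~5.2 ($\eta=\infty$). When $\eta=\infty$,
the asymptotics force interlacing sequences into the order (A1). When
$\eta<\infty$, we reach this order by interchanging the sequences if
necessary, and the number $h$ in condition~(3) of~\cite{HM2} is then
$-\eta$. That number equals $h_1-h_2$ and must be understood to be nonzero.
For example, $\la_n=\pi(n-\frac12)$ and $\mu_n=\la_n+n^{-2}$ satisfy the
conditions of~\cite[Theorem~3.4]{HM2} with $h=0$, but by
Theorem~\ref{thm:nec} they do not come from any pair $T_1,T_2$.

\appendix
\section{Riesz bases}\label{sec:RB}

The following Riesz basis property is well known (see, e.g.,~\cite{HV}). We
include a proof, which rests on the Taylor series argument of
\textsc{Duffin and Eachus}~\cite{DE}.

Let $\varphi=\sin$ with $\omega_n=\pi n$ or $\omega_n=\pi(n-\frac12)$, or
else let $\varphi=\cos$ with $\omega_n=\pi(n-1)$ or
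$\omega_n=\pi(n-\frac12)$. In each case $(\varphi(\omega_nt))_{n\in\bN}$ is
an orthogonal basis of $\cH$.

\begin{lemma}\label{lem:RB}
If $z_n\in\bR$ and $z_n-\omega_n\to0$, then
\[
   Sg:=\Bigl(\int_0^1g(t)\varphi(z_nt)\,dt\Bigr)_{n\in\bN}
\]
defines a bounded operator from $\cH$ to the real space $\ell_2$. If the
$z_n$ are positive and pairwise distinct, then $S$ is bijective.
\end{lemma}

\begin{proof}
The operator $S^0$ that corresponds to $z_n=\omega_n$ is an isomorphism.
Expand
\[
   \varphi(z_nt)-\varphi(\omega_nt)
     =\sum_{j\ge1}\frac{(z_n-\omega_n)^j}{j!}\,t^j\varphi^{(j)}(\omega_nt).
\]
For each $j$, the functions $\varphi^{(j)}(\omega_nt)$ are orthogonal and
have norms at most $1$. Bessel's inequality gives
$\|S-S^0\|\le\exp(\sup_n|z_n-\omega_n|)-1$, so $S$ is bounded. Let $S_m$ be
obtained from $S$ by replacing $z_n$ with $\omega_n$ for $n\le m$. The same
estimate shows that $S_m$ is an isomorphism for large $m$.

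Since $S-S_m$ has finite rank, by the Fredholm alternative it suffices to
prove that $S$ is injective. If $Sg=0$, then
$\Phi(\la):=\int_0^1g(t)\varphi(\la t)\,dt$ vanishes at the distinct points
$\pm z_n$. The function
\[
   \Phi(\la)\prod_{n\le m}\frac{\la^2-\omega_n^2}{\la^2-z_n^2}
\]
is entire of exponential type at most $1$, is real and square integrable on
$\bR$, and has the parity of $\varphi$. By the Paley--Wiener theorem it
equals $\int_0^1\wt g(t)\varphi(\la t)\,dt$ for some $\wt g\in\cH$. Then
$S_m\wt g=0$, so $\wt g=0$ and $g=0$.
\end{proof}

\end{document}
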